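\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BC}{\mathbb C}\nc{\bO}{\mathbf O}\nc{\bF}{\mathbf F}\nc{\bq}{\mathbf q}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}\nc{\CD}{\mathcal D}
\nc{\CE}{\mathcal E}\nc{\CH}{\mathcal H}\nc{\CM}{\mathcal M}\nc{\CO}{\mathcal O}
\nc{\CU}{\mathcal U}\nc{\CW}{\mathcal W}
\nc{\fA}{\mathfrak A}\nc{\fE}{\mathfrak E}\nc{\fG}{\mathfrak G}\nc{\fP}{\mathfrak P}
\nc{\fa}{\mathfrak a}\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fp}{\mathfrak p}
\nc{\ft}{\mathfrak t}\nc{\fso}{\mathfrak{so}}\nc{\fsp}{\mathfrak{sp}}
\nc{\sG}{\mathsf G}\nc{\sH}{\mathsf H}\nc{\sm}{\mathsf m}
\nc{\Sp}{\on{Sp}}\nc{\SO}{\on{SO}}\nc{\Gr}{\on{Gr}}\nc{\IC}{\on{IC}}
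\nc{\Sym}{\on{Sym}}\nc{\Ext}{\on{Ext}}\nc{\Hom}{\on{Hom}}\nc{\Rep}{\on{Rep}}
\nc{\Lie}{\on{Lie}}\nc{\HH}{\on{HH}}\nc{\hgt}{\on{ht}}\nc{\pt}{\mathrm{pt}}
\nc{\perf}{\mathrm{perf}}\nc{\lc}{\mathrm{lc}}\nc{\fd}{\mathrm{fd}}
\nc{\modu}{\textup{-mod}}
\nc{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Orthosymplectic Satake equivalence via Hartogs' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braverman, Finkelberg and Travkin describing the
symplectic mirabolic category of $\Sp(2n)$ by means of a degenerate orthosymplectic supergroup.
The relevant Ext algebra is obtained from the ordinary derived Satake equivalence by descent and
Hartogs' theorem. Its formality is forced by the Hecke action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Orthosymplectic Satake equivalence}
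Let $V$ be a symplectic space of dimension $2n$ and $V_0$ an orthogonal space of dimension $2n+1$.
The symplectic mirabolic category $\CC$ couples twisted $D$-modules on the affine Grassmannian of
$\Sp(V)$ to modules over the Weyl algebra of $V(\!(t)\!)$. Confirming a conjecture of Gaiotto,
Braverman, Finkelberg and Travkin~\cite[Theorem 2.5.1]{bft2} identified $\CC$ with the category of
perfect $\SO(V_0)\times\Sp(V)$-equivariant modules over $\fG=\BC[V_0\otimes V]$. Their equivalence
respects Hecke actions, $t$-structures and fusion. We reprove all five parts of this result,
stated below as Theorem~\ref{main}.

As in~\cite{bf,bfgt,bft1,bft2}, one has to show that the unit object $E_0$ generates $\CC$ under
the Hecke action, that its de-equivariantized Ext algebra $\fE$ is $\fG$, and that the underlying
dg-algebra is formal. In~\cite{bft2}, generation comes from a study of the zero level of a moment
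map and of stabilizers. Formality comes from Mochizuki's theory of weights for irregular
$D$-modules. The computation of $\fE$ uses the Radon transform of the theta-sheaf, its
identification under endoscopy~\cite{bdfrt,dlyz}, a Hecke eigenproperty, a theorem of Ginzburg on
pure complexes, and the invariant theory of Kostant functors. The later papers~\cite{bfkt,me}, which
treat converse dualities, also rely on purity.

\subsection{The present proof}
We replace these tools by three observations.

First, over each orbit in the affine Grassmannian, $\CC$ is a category of ordinary equivariant
$D$-modules on a finite-dimensional vector space (\S\ref{orbit}). This gives the irreducible objects
and the low degrees of $\fE$, and shows that $\fE$ is torsion-free.

Second, the untwisted derived Satake equivalence says that $\fE$ and $\fG$ have the same
$\Sp(V)$-invariants. Off a subset of codimension two, $V_0\otimes V$ is an $\Sp(V)$-torsor over an
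open part of $\fso(V_0)$. So $\fE=\fG$ by descent and Hartogs' theorem (\S\ref{ext}).

Third, because of the Hecke action, any obstruction to formality is a polyvector field tangent to
the fibres of the moment map. Its degree is too small for it to be nonzero (\S\ref{formal}).
Calculations of the same kind give the compatibility with convolution and with fusion.

\subsection{Inputs and sources}
We take as given what enters the statement: the categories, their actions, and the two derived
Satake equivalences. Beyond this, the geometric inputs are the parity of stalks of spherical
IC sheaves and the formal properties of fusion listed in~\S\ref{fusion}. No result proved
in~\cite{bft2} is used.

The degree one classes $h,h'$ of~\S\ref{ext}, and the description of their composite as an Euler
class, come from~\cite[\S2.12]{bft2}. The orbit classification in Lemma~\ref{fibre}(b) is
essentially that of~\cite{ah,fgt}. Filtering Ext groups by orbits is the method of the monopole
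formula~\cite{bfn}. Extension across codimension two is a familiar device in this subject,
cf.~\cite{bfgt,bft1,ty,me}. We also use Kadeishvili's obstruction theory~\cite{ka}, the argument of
the acyclicity lemma~\cite{ps}, and Davydov--Yetter cocycles~\cite[\S7.22]{egno}.

\section{A coherent realization of $\CD\CW\modu^{\Sp(2n,\bO),\lc}$}

\subsection{Symplectic mirabolic category}
\label{setup}

\subsubsection{Weyl algebra}
Put $\bO=\BC[\![t]\!]\subset\bF=\BC(\!(t)\!)$ and $G=\Sp(V)$, and choose a symplectic basis
$e_i,f_i$ of $V$. The points of $\Gr=\Gr_G$ are the self-dual lattices $L\subset V_\bF$.
Partitions will always have at most $n$ parts. They index the $G_\bO$-orbits $\Gr^\lambda$, with
base points
\[L_\lambda=\bigoplus_i\big(\bO t^{-\lambda_i}e_i\oplus\bO t^{\lambda_i}f_i\big).\]
They also index the irreducible representations $V_{0,\lambda}$ of $\SO(V_0)$ and $V_\lambda$ of
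$\Sp(V)$. We write $\omega=(1,0,\ldots,0)$.

Let $\CW$ be the completed Weyl algebra of $V_\bF$ for the form $\on{Res}\langle\,,\rangle\,dt$.
Then $\CW\modu$ is the category of $D$-modules on $V_\bF/V_\bO$, with the elements of $L_0=V_\bO$
acting as linear functions. The group $G_\bF$ acts strongly on $\CW\modu$ at level $-1/2$
\cite[\S10]{ra}, \cite[Lemma 2.4.1]{bdfrt}. It acts through automorphisms of $\CW$, and
$x\in\fg_\bO$ acts through its normally ordered quadratic Hamiltonian $Q_x\in\CW$.
The modules $\delta_L=\CW/\CW L$ satisfy $g\delta_L=\delta_{gL}$.

\subsubsection{Satake equivalences}
Let $\CH_0$ be the dg-category of locally compact $G_\bO$-equivariant $D$-modules on $\Gr$. Let
$\CH_1$ be its version twisted by the square root of the determinant bundle $\CD$. Set
$S_0=\BC[\fso(V_0)]$ and $S_1=\BC[\fsp(V)]$, with linear functions in degree $2$. The derived Satake
equivalences~\cite{bf,dlyz} are monoidal equivalences of dg-categories
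\begin{equation}
\label{satake}
D^{\SO(V_0)}_\perf(S_0)\iso\CH_0,\qquad D^{\Sp(V)}_\perf(S_1)\iso\CH_1 .
\end{equation}
They take $V_{0,\zeta}\otimes S_0$ and $V_\theta\otimes S_1$ to the irreducible objects $\IC_\zeta$
and $\IC'_\theta$. Put
\[\sH=\SO(V_0)\times\Sp(V),\quad\fh=\Lie\sH,\quad S=S_0\otimes S_1,\quad
\CH=\CH_0\otimes\CH_1\cong D^\sH_\perf(S).\]

Each equivalence~\eqref{satake} can be composed with a dilation of the Lie algebra, so their
relative scale must be fixed. The spaces $\Ext^2(\IC_\omega,\IC_\omega)$ and
$\Ext^2(\IC'_\omega,\IC'_\omega)$ are lines spanned by $c_1(\CD)$. We require that the tautological
endomorphisms of $V_0\otimes S_0$ and $V\otimes S_1$ go to the same multiple of $c_1(\CD)$.
(In~\cite{bft2} the scale is fixed by making both Kostant functors take values in modules over
$H^\bullet_{G_\bO}(\Gr)$.)

All orbits have even dimension. The stalks and costalks of $\IC_\zeta$ and $\IC'_\theta$ lie in
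even degrees \cite[\S2.1]{fl}, \cite{ly}. Moreover, the stalk of $\IC'_\theta$ at $L_\lambda$
vanishes unless $|\lambda|\equiv|\theta|\pmod2$. Indeed, on $\Gr^\lambda$ the square root of $\CD$
is, up to inversion, the line bundle $\det(L/L\cap L_0)$, and the central element $-1\in G$ acts on
it by $(-1)^{|\lambda|}$.

\subsubsection{The category}
Our subject is
\[\CC=\CD\CW\modu^{G_\bO,\lc}=\big(\mathrm D\modu_{1/2}(\Gr)\otimes\CW\modu\big)^{G_\bO,\lc}.\]
Here ``locally compact'' means compact once the equivariance is forgotten. The category $\CH_1$
acts on the right by convolution along $\Gr$, and $\CH_0$ acts on the left through the diagonal
action of $G_\bF$. By~\eqref{satake} we regard $\CC$ as a module over $D^\sH_\perf(S)$.

Let $E_0=\IC'_0\boxtimes\delta_{L_0}$. Its translate by $g\in G_\bF$ is supported at $gL_0$, with
fibre $\delta_{gL_0}$. So if $\CU$ denotes the family $L\mapsto\delta_L$ over $\Gr$, then
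\begin{equation}
\label{actions}
\CA*E_0=\CA\overset{!}{\otimes}\CU,\qquad E_0*\CB=\CB\boxtimes\delta_{L_0}
\qquad(\CA\in\CH_0,\ \CB\in\CH_1).
\end{equation}

\subsection{Fusion}
\label{fusion}
These definitions make sense over $\mathbb A^2$: replace $\bO$ and $\bF$ by the functions on the
formal and the punctured formal neighbourhood of two points of $\mathbb A^1$. The fusion
$\CE\star\CE'$ is the sheaf of nearby cycles of $\CE\boxtimes\CE'$ along the diagonal; see
\cite[\S2.3]{bft2} for the same definition in the Heisenberg model. The same recipe defines
$\sm\colon\CH\otimes\CH\to\CH$. We use three standard properties.
\begin{enumerate}
\item[(F1)] The functor $\sm$ is monoidal. The functor $\star\colon\CC\otimes\CC\to\CC$ is
$\CH\otimes\CH$-linear, the action on the target being through $\sm$.
\item[(F2)] The objects $E_0$ and $\IC_0\boxtimes\IC'_0$ are two-sided units for $\star$ and $\sm$,
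compatibly with (F1).
\item[(F3)] On $\Rep\sH$, the functor $\sm$ is the tensor product. Its monoidal structure is given
by the usual commutativity constraint, possibly altered by the sign rule for the parity defined
by $z=(1,-1)\in\sH$.
\end{enumerate}
Property (F3) is part of the abelian Satake equivalences~\cite{mv,ly,fl}. Property (F2) holds
because the external product with the unit extends over the diagonal as the image of a constant
family under a closed embedding. Property (F1) is the commutation of nearby cycles with
convolution, as in~\cite{ga}, and the Weyl algebra does not affect the reason for it. Namely,
external products of IC sheaves generate $\CH\otimes\CH$ and extend over the diagonal to dualizable
objects. Convolution with such an object is linear over $D$-modules on the base and has linear
adjoints on both sides. Hence it commutes with the operations from which nearby cycles are built:
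twisting by local systems on the base, extension from the complement of the diagonal, and
restriction to the diagonal.

\subsection{Orthogonal and symplectic Lie algebras}
\label{lie}
Let $M=V_0\otimes V=\Hom(V_0,V)$. It is a symplectic representation of $\sH$, with moment maps
\[\bq_0(A)=A^tA\in\fso(V_0),\qquad\bq(A)=AA^t\in\fsp(V).\]
Let $\fG=\BC[M]=\Sym(\Pi M[-1])$, with linear functions in degree $1$ and zero differential. The
moment maps give a homomorphism $S\to\fG$. We identify the degree $2$ part of $S$ with $\fh$ so that
$x\in\fh$ goes to its quadratic Hamiltonian $\mu_x$.

Representations of $\sH$ are regarded as super vector spaces, with parity given by $z$. Thus $\fG$
is a commutative dg-algebra, and $\otimes_\fG$ is a monoidal structure on $D^\sH_\perf(\fG)$.

\begin{lem}
\label{torsor}
Let $M^\circ\subset M$ be the set of surjective maps $V_0\to V$. Its complement has codimension $2$.
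It is the preimage under $\bq_0$ of the open set of elements of rank $2n$ in $\fso(V_0)$, and it is
an $\Sp(V)$-torsor over that set.
\end{lem}

\begin{proof}
The first claim is standard for $2n\times(2n+1)$ matrices. As a skew form on $V_0$, the element
$A^tA$ is the pullback of the form on $V$. So it has rank $2n$ exactly when $A$ is onto. The fibre
over a form $x$ of rank $2n$ consists of the symplectic isomorphisms $V_0/\ker x\to V$.
\end{proof}

\subsection{The main theorem}
Let $\Lambda$ be the exterior algebra of $M$, in degree $0$. Let $\underline\sG$ be the degenerate
supergroup with even part $\sH$ and abelian odd part $\Pi M$. Koszul duality is a monoidal
equivalence $\varkappa\colon D^\sH_\fd(\Lambda)\iso D^\sH_\perf(\fG)$. It takes a representation
$U$ of $\sH$, with trivial action of $M$, to $U\otimes\fG$.

\begin{thm}[\cite{bft2}]
\label{main}
\textup{(a)} There is an equivalence $\Phi\colon D^\sH_\perf(\fG)\iso\CC$ that intertwines the
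action of $D^\sH_\perf(S)$ through the moment maps with the convolution action of $\CH$.

\textup{(b)} The functor $\Phi\circ\varkappa$ is exact for the tautological $t$-structures.

\textup{(c)} It is monoidal for the tensor product and the fusion $\star$.

\textup{(d)} It extends to a monoidal equivalence
$D^b\Rep(\underline\sG)\iso\CC\otimes_{\mathrm{Vect}}\mathrm{SVect}$.

\textup{(e)} The dg-category $\CC$ is the bounded derived category of its heart.
\end{thm}

As in~\cite{bft2}, parts (a) and (c) concern module and monoidal structures on triangulated
categories. We construct the isomorphisms of bifunctors at the dg level and check their
compatibility with associativity. The proof is completed in~\S\ref{end}.

\subsection{Restriction to an orbit}
\label{orbit}
Let $\CC_\lambda$ be the analogue of $\CC$ with $\Gr$ replaced by $\Gr^\lambda$. Let
$K_\lambda\subset G_\bO$ be the stabilizer of $L_\lambda$. It is connected, with reductive quotient
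a Levi subgroup of $G$. It acts linearly on the space
\[N_\lambda=(L_\lambda+L_0)/L_0=\bigoplus_i\bO t^{-\lambda_i}e_i/\bO e_i,
\qquad\dim N_\lambda=|\lambda|.\]
For a subspace $N\subset N_\lambda$, let $\CO_N$ be the constant $D$-module on $N$, placed in the
heart.

\begin{lem}
\label{fibre}
\textup{(a)} Taking the fibre at $L_\lambda$ gives a $t$-exact equivalence between $\CC_\lambda$ and
the category of bounded coherent $K_\lambda$-equivariant complexes of $D$-modules on $N_\lambda$.
If $0\le\zeta_i\le\lambda_i$ for all $i$, the $\CW$-module $\delta_{L_\zeta}$ corresponds to
$\CO_{N_\zeta}$.

\textup{(b)} All objects of $\CC_\lambda$ are holonomic. Every irreducible object of the heart is
some $\CO_{N_\zeta}$ such that $\zeta$ and $\lambda-\zeta$ are both partitions.
\end{lem}

\begin{proof}
(a) The fibre of an object of the heart is a $\CW$-module, $K_\lambda$-equivariant up to a twist by
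half of a character. Take $u\in L_0\cap L_\lambda$. The elements $y_a=t^au\in\CW$ commute with each
other. For $r\ge0$ the operator $v\mapsto t^{2r+1}\langle u,v\rangle u$ generates a subgroup
$\mathbb G_a\subset K_\lambda$. So its Hamiltonian, a multiple of
\[y_r^2+2\sum_{a>r}y_ay_{2r-a},\]
acts locally nilpotently. Any given vector is killed by all $y_a$ with $a\gg0$. By descending
induction on $r$, it is killed by a power of $y_r$ for every $r\ge0$. Thus $L_0\cap L_\lambda$ acts
locally nilpotently, which means that the module is supported on $N_\lambda\subset V_\bF/V_\bO$.

By Kashiwara's lemma, complexes with this support are the same as complexes of modules over the Weyl
algebra of
\[(L_0+L_\lambda)/(L_0\cap L_\lambda)
=L_\lambda/(L_0\cap L_\lambda)\oplus L_0/(L_0\cap L_\lambda)=N_\lambda\oplus N_\lambda^*.\]
This polarization is $K_\lambda$-stable. For $x\in\Lie K_\lambda$, both $Q_x$ and the vector field
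of $x$ on $N_\lambda$ induce the derivation $x$ of this Weyl algebra, so they differ by a constant.
We therefore get $D$-modules on $N_\lambda$ that are equivariant up to a character of
$\Lie K_\lambda$. The delta function at $0$ is among them, being the restriction of
$E_0*\IC'_\lambda$. So the character is integral and can be removed. Finally, $L_\zeta$ reduces to
the Lagrangian $N_\zeta\oplus N_\zeta^\perp$, which gives $\CO_{N_\zeta}$.

(b) Let $\fa$ be the ring of $\bO$-endomorphisms of $\bigoplus\bO e_i$ that preserve
$\bigoplus\bO t^{-\lambda_i}e_i$. The Siegel Levi subgroup gives an embedding
$\fa^\times\subset K_\lambda$. For $v\in N_\lambda$, the orbit $\fa^\times v$ is open in the
subspace $\fa v$. The stabilizer of $v$ is open in the affine space $\{a:av=v\}$, hence connected.

The subspace $\fa v$ is stable under the matrix units
$e_j\mapsto t^{\max(\lambda_j-\lambda_i,0)}e_i$. Those with $i=j$ show that $\fa v=N_\zeta$ with
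$0\le\zeta_i\le\lambda_i$. The others show that $\zeta$ and $\lambda-\zeta$ are partitions. So
$\fa^\times$ has finitely many orbits. Its coherent equivariant $D$-modules are therefore holonomic,
with composition factors among these $\CO_{N_\zeta}$. As $K_\lambda$ is connected, an irreducible
$K_\lambda$-equivariant module is irreducible as a $D$-module.
\end{proof}

\subsection{De-equivariantized Ext algebra}
\label{ext}
Let $\fA$ be the algebra of inner endomorphisms of $E_0$ in $D^\sH(S)$. We represent it by an
$\sH$-equivariant dg-algebra with a central homomorphism $\sigma\colon S\to\fA$. Its cohomology
$\fE$ satisfies
\begin{equation}
\label{hom}
\Ext^\bullet_\CC(U*E_0,U'*E_0)=(U^*\otimes U'\otimes\fE)^\sH\qquad(U,U'\in\Rep\sH).
\end{equation}
Since $\on{RHom}_\CW(\delta_{L_0},\delta_{L_0})=\BC$, formulas~\eqref{actions} give
\[\Ext^\bullet(E_0,\CA*E_0)=\Ext^\bullet(\IC_0,\CA),\qquad
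\Ext^\bullet(E_0,E_0*\CB)=\Ext^\bullet(\IC'_0,\CB).\]
By~\eqref{satake}, this says that $\sigma$ induces isomorphisms
\begin{equation}
\label{inv}
S_0\iso\fE^{\Sp(V)},\qquad S_1\iso\fE^{\SO(V_0)}.
\end{equation}
In particular the ring $\fE^\sH=H^\bullet_G(\pt)$ is central in $\fE$.

\begin{lem}
\label{low}
The algebra $\fE$ is free over $\fE^\sH$. We have $\fE^{<0}=0$, $\fE^0=\BC$ and $\fE^1\simeq M$.
The representations $\fE^2$ and $\Lambda^2M$ have no common constituent.
\end{lem}

\begin{proof}
All representations of $\sH$ are self-dual. So the multiplicity space of
$V_{0,\zeta}\otimes V_\theta$ in $\fE$ is $\Ext^\bullet(E_0*\IC'_\theta,\IC_\zeta*E_0)$. We compute
it by stratifying $\Gr$ by the orbits $\Gr^\lambda$, using~\eqref{actions} and Lemma~\ref{fibre}.

The $*$-restriction of $E_0*\IC'_\theta$ to $\Gr^\lambda$ is an iterated extension of objects
$\CO_{\{0\}}[2a]$ with $a\ge0$. The $!$-restriction of $\IC_\zeta*E_0$ is an iterated extension of
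objects $\CO_{N_\lambda}[-2b]$ with $b\ge0$. The value $a=0$ occurs only for $\lambda=\theta$, and
then once; the same holds for $b=0$ and $\lambda=\zeta$. Each pair of such pieces contributes
\[\Ext^\bullet_{K_\lambda}(\CO_{\{0\}}[2a],\CO_{N_\lambda}[-2b])
=H^\bullet_{K_\lambda}(\pt)[-|\lambda|-2a-2b].\]
Only $\lambda$ with $|\lambda|\equiv|\theta|\pmod 2$ occur. So all contributions have the same
parity, and the spectral sequence degenerates. Each contribution is free over $H^\bullet_G(\pt)$,
hence so is $\fE$.

There is nothing in negative degrees. In degrees $0$ and $1$ we must have $\lambda=\zeta=\theta$,
equal to $0$ and $\omega$ respectively. In degree $2$ there are two cases. Either
$\lambda=\zeta=\theta$ has size $2$, or $\lambda=0$ and one of $\zeta,\theta$ is zero. In the
second case the constituent is $\fso(V_0)$ or $\fsp(V)$, by~\eqref{inv}. None of these
constituents occurs in
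\[\Lambda^2M=(\Lambda^2V_0\otimes\Sym^2V)\oplus(\Sym^2V_0\otimes\Lambda^2V).\qedhere\]
\end{proof}

\begin{prop}
\label{algebra}
There is an $\sH$-equivariant isomorphism of graded $S$-algebras $\phi\colon\fG\iso\fE$.
\end{prop}

\begin{proof}
By Lemma~\ref{low}, the commutator $\Lambda^2\fE^1\to\fE^2$ vanishes. So an isomorphism
$\fG^1\simeq\fE^1$ extends to a homomorphism $\phi\colon\fG\to\fE$.

Under~\eqref{hom}, the matrices $\phi(A)$ and $\phi(A^t)$ are nonzero classes
\[h\in\Ext^1(\IC_\omega*E_0,E_0*\IC'_\omega),\qquad h'\in\Ext^1(E_0*\IC'_\omega,\IC_\omega*E_0).\]
The sheaf $\IC'_\omega$ is clean, because its stalk at $L_0$ vanishes and it is self-dual up to
twisting by $\CD$. So both groups can be computed in $\CC_\omega$. There $h$ and $h'$ are nonzero
multiples of the restriction and Gysin maps for the origin of the line $N_\omega$. Hence $h'h$ and
$hh'$ both restrict to one and the same nonzero multiple of the equivariant Euler class of
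$N_\omega$.

In particular $\phi(A^tA)\ne0$. By~\eqref{inv} and Schur's lemma, we can rescale $\phi$ so that
$\phi\circ\bq_0^*=\sigma|_{S_0}$. Similarly, $\phi\circ\bq^*$ and $\sigma|_{S_1}$ are proportional
in degree $2$. They are equal, by the normalization of~\S\ref{setup} and the equality of the two
Euler classes. Thus $\phi$ is a map of $S$-algebras.

Now view $\fE$, by left multiplication, as an $\Sp(V)$-equivariant quasi-coherent sheaf on $M$.
We have $\fG^{\Sp(V)}=S_0$, so by~\eqref{inv} the map $\phi\colon\CO_M\to\fE$ is an isomorphism on
$\Sp(V)$-invariants. By Lemma~\ref{torsor} and descent, it is an isomorphism over $M^\circ$.
By Hartogs' theorem, restriction to $M^\circ$ then gives a left inverse of $\phi$:
\[\fE\to\Gamma(M^\circ,\fE)=\Gamma(M^\circ,\CO)=\fG.\]
Its kernel consists of the sections supported on $M\smallsetminus M^\circ$. The sum of the principal
$2n\times2n$ minors of $A^tA$ is a nonzero $\sH$-invariant function vanishing on that set. Every
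such section is killed by a power of this function. Since $\fE$ is free over $\fE^\sH$, the kernel
is zero.
\end{proof}

\subsection{Irreducibles}

\begin{prop}
\label{irr}
The heart of $\CC$ is a category of finite length. Its irreducible objects are the
$E_{\zeta,\theta}=\IC_\zeta*E_0*\IC'_\theta$, and these are pairwise non-isomorphic.
\end{prop}

\begin{proof}
By Lemma~\ref{fibre}(b) and induction on the support in $\Gr$, all objects are holonomic. Every
irreducible is the minimal extension of some $\CO_{N_\zeta}\in\CC_\lambda$, where
$\lambda=\zeta+\theta$ for two partitions $\zeta,\theta$. We show by induction on $\lambda$ that
this minimal extension is $E_{\zeta,\theta}$.

The object $E_{\zeta,\theta}$ is supported over the closure of $\Gr^\lambda$. Over $\Gr^\lambda$ the
convolution morphism is an isomorphism, and the intermediate lattice between $L_0$ and $L_\lambda$
is $L_\zeta$. By~\eqref{actions}, the restriction of $E_{\zeta,\theta}$ to $\CC_\lambda$ is
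$\CO_{N_\zeta}$.

By induction, the irreducibles supported over the boundary are the $E_{\zeta',\theta'}$ with
$\zeta'+\theta'<\lambda$. By~\eqref{hom} and Lemma~\ref{low}, the groups $\Ext^{\le0}$ between any
of them and $E_{\zeta,\theta}$ vanish in both directions. These vanishings characterize the minimal
extension.
\end{proof}

So the objects $U*E_0$ generate $\CC$. As $\CC$ has a bounded $t$-structure, it is idempotent
complete. Morita theory now gives an equivalence of $\CH$-module categories
\begin{equation}
\label{morita}
D^\sH_\perf(\fA)\iso\CC,\qquad\fA\mapsto E_0.
\end{equation}

\subsection{Some invariant theory}
Let $\fP^{p,k}=\Lambda^pM\otimes\fG^k$ be the space of $p$-vector fields on $M$ whose coefficients
have degree $k$. For $x\in\fh$, let $\iota_x\colon\fP^{p,k}\to\fP^{p-1,k+1}$ be contraction with
$d\mu_x$. Put
\[K=\BC[\fh]\otimes\fP,\qquad(\iota c)(x)=\iota_xc(x).\]
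Then $(K,\iota)$ is the Koszul complex of the family of operators $x\colon M\to M$. It is the sum of
the subcomplexes $K_d$ on which $p+k=d$, and we grade each $K_d$ by $k$.

\begin{lem}
\label{koszul}
Let $c\in\BC[\fh]\otimes\fP^{p,2}$ be an $\sH$-invariant cocycle of degree $j\le2$ on $\fh$, with
$(j,p)\ne(1,0)$. Then $c$ is the coboundary of an invariant element. In particular, $c=0$ if $j=0$.
\end{lem}

\begin{proof}
As $\sH$ is reductive, it is enough to show that $c$ is a coboundary. Invariance under $z$ forces
$p$ to be even. Let $\ft\subset\fh$ be a Cartan subalgebra. The weights of $M$ are
$\pm\varepsilon_a\pm\delta_b$ and $\pm\delta_b$, each with multiplicity one. Let $u_\gamma$ be the
corresponding coordinates on $M$. An element of $\sH$ that interchanges the weight lines $\gamma$
and $-\gamma$ changes the sign of $u_\gamma u_{-\gamma}$, because it preserves the symplectic form.

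Suppose $p=0$. Then $c|_\ft=\sum g_\gamma u_\gamma u_{-\gamma}$, and the element $-1$ of the Weyl
group shows that the polynomials $g_\gamma$ are odd. Since $j$ is even, $c=0$.

Now suppose $d=p+2\ge4$. For a prime $\fp\subset\BC[\fh]$, let $r$ be the corank of
$x\colon M\to M$ at its generic point. We claim that
\begin{equation}
\label{corank}
r\le2\hgt\fp\qquad\text{if }\hgt\fp\le2.
\end{equation}
Non-regular elements have codimension $3$, so $x$ is regular and acts cyclically on $V_0$ and $V$.
Hence $r$ is the degree of the greatest common divisor of the two characteristic polynomials
$s\,\alpha(s^2)$ and $\beta(s^2)$. So $r\le2e+1$, where $e=\deg\gcd(\alpha,\beta)$. The map
$x\mapsto(\alpha,\beta)$ is flat. The pairs with at least $e$ common roots form an irreducible
variety of codimension $e$. At its generic point $\alpha$ and $\beta$ have simple nonzero roots,
and $r=2e$. This proves~\eqref{corank}. It also shows that if $r=4$ and $\hgt\fp=2$, then $x$ is
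regular semisimple with exactly two pairs of eigenvalues common to $V_0$ and $V$.

Let $k\le2$ be the least degree with $H^k(K_d)\ne0$; if there is none, we are done. Let $\fp$ be an
associated prime of $H^k(K_d)$. Over the local ring at $\fp$, split off the invertible block of $x$.
This makes $K_d$ homotopy equivalent to a complex of free modules in degrees $\ge\max(d-r,0)$.
The cokernel of its differential into degree $k$ contains $H^k$, so it has depth $0$. Its projective
dimension is at most $k-\max(d-r,0)$. The Auslander--Buchsbaum formula gives
\[\hgt\fp\le k-\max(d-r,0).\]
Together with~\eqref{corank}, this forces $k=\hgt\fp=2$ and $d=r=4$.

It remains to show that the class of $c$ vanishes at such primes. By equivariance we may restrict
to $\ft$ and work at the generic point of $\ft'=\{\gamma_1=\gamma_2=0\}$, where
$\gamma_i=\varepsilon_i-\delta_i$. Over $\ft$, the complex $K$ is a tensor product over the pairs of
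weights $\pm\gamma$. The differential of each factor is $\gamma\partial$, where $\partial$ is the
Koszul differential of the identity map of a plane. So each factor is the direct sum of $\CO$ and
of complexes $\CO\xrightarrow{\gamma}\CO$, one for each basis vector of $\on{im}\partial$. These
summands are contractible unless $\gamma=\pm\gamma_1,\pm\gamma_2$.

The space $\on{im}\partial$ lies in bidegrees $p\le1$, $k\ge1$. In bidegree $(1,1)$ it is spanned by
the Hamiltonian vector field of $u_\gamma u_{-\gamma}$, which we call $v_i$ for $\gamma=\gamma_i$.
Hence the cohomology in bidegree $(2,2)$ is $\CO_{\ft'}\,v_1\wedge v_2$. The class of $c$ is
$g\,v_1\wedge v_2$, where $g(\varepsilon,\delta)$ is a polynomial of degree $j$ on $\ft'$.
Changing the signs of $\varepsilon_i$ and $\delta_i$ together, for one $i\in\{1,2\}$, changes the
sign of $v_1\wedge v_2$. So does interchanging the indices $1$ and $2$. Therefore $g$ is divisible
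by $\varepsilon_1\varepsilon_2(\varepsilon_1^2-\varepsilon_2^2)$. As $j<4$, we get $g=0$.
\end{proof}

\subsection{Formality and the Hecke action}
\label{formal}
We recall some Koszul duality; see e.g.~\cite{lv}. Let $B=\Sym W$, where $W$ is a sum of copies of
$\fh[-2]$ and $\Pi M[-1]$. Let $B^!=\Sym(W[1])^*$ be the dual exterior algebra. The cobar
construction of $\Sym(W[1])$ is a cofibrant resolution of $B$. So a morphism $f\colon B\to\fG$ in
the homotopy category of equivariant dg-algebras is a gauge class of invariant Maurer--Cartan
elements in $B^!_{>0}\otimes\fG$. This algebra is commutative and has zero differential. Thus $f$
is simply an invariant element
\[\tau_f\in B^!_{>0}\otimes\fG\]
of degree $1$. Honest homomorphisms correspond to the $\tau_f$ of exterior degree one.

For the same reason, the Hochschild cohomology is $\HH(B,\fG)=B^!\otimes\fG$. The natural ring maps
\[B^!\otimes B=\HH(B)\xrightarrow{\ f_*\ }\HH(B,\fG)\xleftarrow{\ f^*\ }\HH(\fG)\]
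satisfy
\begin{equation}
\label{push}
f_*|_{B^!}=\on{id},\qquad f_*(w)=\partial_w\tau_f\quad(w\in W),\qquad f^*(g)=g\quad(g\in\fG).
\end{equation}
Here $\partial_w$ is contraction with $w$. For the middle formula, write $f$ as an
$A_\infty$-morphism: it takes the $0$-cochain $w$ to the cochain obtained by inserting $w$ into the
components of $f$ in all positions, and we then antisymmetrize.

In particular $\HH(\fG)=\fP$, with $\fP^{p,k}$ in total degree $k$. The Gerstenhaber bracket with
$\mu_x$ is $\pm\iota_x$. For $x\in\fh$, the central element $\sigma(x)$ is a Hochschild
$0$-cochain of $\fA$. It defines a class $c_x\in\HH^2(\fA)$, and $[c_x,c_x]=0$.

\begin{prop}
\label{formality}
There is an equivalence of equivariant dg-algebras $\fG\simeq\fA$ that induces $\phi$ on cohomology
and identifies $c_x$ with $\mu_x$ for all $x\in\fh$.
\end{prop}

\begin{proof}
By Proposition~\ref{algebra} and homotopy transfer, $\fA$ is equivalent to $\fG$ with an
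equivariant minimal $A_\infty$-structure $(m_2,m_3,\ldots)$. The class $c_x$ is represented by a
cocycle $\mu_x+c_{x,1}+c_{x,2}+\cdots$, where $c_{x,i}$ has arity $i$.

Let $m_p$ be the first nonzero product with $p\ge3$. It is a Hochschild cocycle of $\fG$, with class
$\bar m_p\in\fP^{p,2}$. In arity $p-1$, the cocycle equation for $c_x$ reads
\[[m_p,\mu_x]+[m_2,c_{x,p-2}]=0.\]
So $\iota_x\bar m_p=0$ for all $x$, and $\bar m_p=0$ by Lemma~\ref{koszul} with $j=0$. Hence $m_p$
can be removed by an equivariant $A_\infty$-isomorphism that agrees with the identity in arities
below $p-1$. These isomorphisms converge, so $\fA$ is formal.

Now $c_x$ lies in $\bigoplus_p\fP^{p,2}$. Write $c_x=\mu_x+\bar c_{x,p}+\cdots$, where $\bar c_{x,p}$
is the lowest nonzero term with $p>0$. The equation $[c_x,c_x]=0$ gives $\iota_x\bar c_{x,p}=0$.
By Lemma~\ref{koszul} with $j=1$, we have $\bar c_{x,p}=[\pi,\mu_x]$ for an invariant
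$\pi\in\fP^{p+1,1}$. Represent $\pi$ by a coderivation of the bar construction. Then $\exp(-\pi)$ is
an $A_\infty$-automorphism of $\fG$ with first component the identity. It acts on $\HH(\fG)$ by
$\exp(-\on{ad}\pi)$, so it removes $\bar c_{x,p}$. Since $p\le\dim M$, this process terminates.
\end{proof}

We define $\Phi\colon D^\sH_\perf(\fG)\iso\CC$ by Proposition~\ref{formality} and~\eqref{morita}.

\begin{prop}
\label{hecke}
The functor $\Phi$ is an equivalence of module categories over the monoidal triangulated category
$D^\sH_\perf(S)$.
\end{prop}

\begin{proof}
The action on $D^\sH_\perf(\fA)$ is extension of scalars along the multiplication
$S\otimes\fA\to\fA$. Transport this map to a morphism $f\colon S\otimes\fG\to\fG$, which restricts
to the identity of $\fG$. The classes $x\otimes1\in\HH^2(S\otimes\fA)$ and $c_x\in\HH^2(\fA)$ have
the same image in $\HH^2(S\otimes\fA,\fA)$. By~\eqref{push} and Proposition~\ref{formality}, this
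says that
\[\partial_x\tau_f=\mu_x\qquad(x\in\fh).\]
These derivatives and the restriction to $\fG$ determine $\tau_f$. So $f$ is the homomorphism
defined by the moment maps, and the two action bifunctors are isomorphic.

It remains to compare the two associativity constraints. Consider the cosimplicial commutative
algebra
\[C^r=\HH(S^{\otimes r}\otimes\fG,\fG)=\Lambda(\fh^*)^{\otimes r}\otimes\fP,\]
with $\fh^*$ in degree $-1$. Its invariant elements of degree $0$ are the $\Rep\sH$-multilinear
endomorphisms of the $r$-fold action functor. So the ratio of the two constraints is an invariant
unit $\vartheta\in C^2$ of degree $0$. After rescaling our isomorphism, $\vartheta-1$ is nilpotent.
The pentagon axiom says that $\log\vartheta$ is a $2$-cocycle.

The complex $C^\bullet$ is the cobar complex of the coalgebra $\Lambda(\fh^*)$ with coefficients in
$\fP$, the coaction being given by the contractions $\iota_x$. Its cohomology is therefore that of
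$K$, and the class of $\log\vartheta$ lies in the part with $j=k=2$. By Lemma~\ref{koszul},
$\log\vartheta$ is the coboundary of an invariant $\epsilon\in C^1$. Correcting the isomorphism of
bifunctors by $\exp(\pm\epsilon)$ makes the constraints agree.
\end{proof}

\subsection{The monoidal property}

\begin{prop}
\label{monoidal}
There is a $\Rep\sH$-bilinear isomorphism of bifunctors
$\Phi(\CM\otimes_\fG\CM')\simeq\Phi(\CM)\star\Phi(\CM')$.
\end{prop}

\begin{proof}
By~\S\ref{fusion}, the functor $\star$ is linear over $\Rep(\sH\times\sH)$ and takes
$E_0\boxtimes E_0$ to $E_0$. So it is extension of scalars along a morphism
$f\colon\fG\otimes\fG\to\fG$ that restricts to the identity on each factor. The tensor product here
is formed with the commutativity constraint of (F3). Since elements of $\fG^1$ commute and do not
anticommute, this constraint is the one chosen in~\S\ref{lie}. Invariance under $z$ gives
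\[\tau_f=\tau_1+\tau_3+\tau_5+\cdots,\qquad\tau_p\in\Lambda^p(M\oplus M)\otimes\fG^1,\]
where $\tau_1$ corresponds to the multiplication of $\fG$. We must show that the other terms vanish.
The idea is that $\star$ commutes with the action of $S_0$ in each variable, up to a correction
coming from $\sm$, which turns out to be zero.

\emph{Step 1: the commutation relation.} Put $\Gamma=\SO(V_0)\times\SO(V_0)$. For a monoidal
category receiving a monoidal functor from $\Rep\Gamma$, let $Z(\cdot)$ denote the centralizer of
$\Rep\Gamma$. It acts on any module category by $\Rep\Gamma$-linear functors. The elements
$x\otimes1$, $x\in\fso(V_0)$, form a morphism of degree $2$ in $Z(\CH_0\otimes\CH_0)$. By
Proposition~\ref{formality}, it acts on $\CC\otimes\CC$ by the Hochschild classes $\mu_x\otimes1$.

By (F1) and (F3), the functor $\sm$ carries this morphism into
\[Z(\CH_0)\subset D^{\SO(V_0)}(S_0\otimes\BC[\Gamma]).\]
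The unit here is $S_0$ supported at $1\in\Gamma$. Its de-equivariantized Ext algebra is
$S_0\otimes\Lambda(\Lie\Gamma)$, with $\Lie\Gamma$ in degree $1$. So by (F2),
\[\sm(x\otimes1)=x+\nu_x\]
for an $\SO(V_0)$-equivariant map $\nu\colon\fso(V_0)\to\Lambda^2(\Lie\Gamma)$. The classes in
$\Lie\Gamma$ already exist in $Z(\Rep\Gamma)$. They act on $\CC\otimes\CC$ as the vector fields of
the action of $\Gamma$ on $M\times M$. Regarding $\nu_x$ in this way as a bivector field, we obtain
from (F1) the relation
\begin{equation}
\label{relation}
f_*(\mu_x\otimes1)=\mu_x+f_*(\nu_x).
\end{equation}
Let $\iota^{(1)}_x$ denote contraction with $d\mu_x$ in the first summand of $M\oplus M$, and let
$p\ge3$ be such that $\tau_3,\ldots,\tau_{p-2}$ vanish. By~\eqref{push}, the left side
of~\eqref{relation} is
\[\mu_x+\iota^{(1)}_x\tau_p+(\text{terms of exterior degree}\ge p).\]

\emph{Step 2: $\nu=0$.} In exterior degree $2$, relation~\eqref{relation} says that
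$\iota_x^{(1)}\tau_3$ is the restriction of $\nu_x$ to the diagonal of $M\times M$. Every
equivariant map $\fso(V_0)\to\fso(V_0)^{\otimes2}$ is a multiple of the map $x\mapsto b_x$ dual to
the Lie bracket. So
\[\nu_x=b_x\otimes\kappa\in\Lambda^2\fso(V_0)\otimes\Sym^2\BC^2\subset\Lambda^2(\Lie\Gamma)\]
for some $\kappa\in\Sym^2\BC^2$.

Choose $A\in M$ whose kernel is a nondegenerate hyperplane $P\subset V_0$, and a nonzero
$x\in\fso(P)$. The stabilizer of $A$ in $\fso(V_0)$ is $\fso(P)$. So $d\mu_x$ vanishes at $A$, and
hence $\nu_x$ vanishes at $(A,A)$. On the other hand, the value of the bivector field $b_x$ at $A$
is the form $(x,[\cdot,\cdot])$ on $\fso(P)^\perp$. This form is nonzero, because brackets of
elements of $\fso(P)^\perp$ span $\fso(P)$. Therefore $\kappa=0$.

\emph{Step 3: conclusion.} Suppose $\tau_p$ is the first nonzero term with $p\ge3$. Then
\eqref{relation} gives $\iota_x^{(1)}\tau_p=0$ for all $x\in\fso(V_0)$. An $a$-vector field killed
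by all these contractions is tangent to the fibres of $\bq_0$ over $M^\circ$. By Lemma~\ref{torsor}
it is a section of $\Lambda^a\fsp(V)\otimes\CO_{M^\circ}$, and this section extends to $M$ by
Hartogs' theorem. The vector fields of $\fsp(V)$ are linear, so the coefficients of the $a$-vector
field have degree at least $a$.

The coefficients of $\tau_p$ are linear. So $\tau_p$ has exterior degree at most $1$ in the first
summand of $M\oplus M$. The same argument applies to the second summand. Hence $p\le2$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{end}
Part (a) is Proposition~\ref{hecke}.

The functor $\Phi\circ\varkappa$ takes the irreducible object $V_{0,\zeta}\otimes V_\theta$ to
$E_{\zeta,\theta}$. Both $t$-structures are bounded, with hearts of finite length. So (b) follows
from Proposition~\ref{irr}. Part (e) follows from (b), because $D^\sH_\fd(\Lambda)$ is the bounded
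derived category of its heart.

For (c), Proposition~\ref{monoidal} identifies the two products, and $\Phi(\fG)=E_0$. The definition
of $\star$ does not single out an associativity constraint. Our isomorphism supplies one, and
$\Phi$ is also monoidal for any other constraint that is $\Rep\sH$-trilinear. Indeed, the ratio of
two such constraints is an invariant unit in
$\HH^0(\fG^{\otimes3},\fG)=\Lambda^{\otimes3}$. By the pentagon axiom, it is unipotent and its
logarithm is a $3$-cocycle in the cobar complex of $\Lambda$. The third cohomology of that complex
is $\Sym^3M$, which has no invariants because $z$ acts on it by $-1$. So the ratio is removed by
correcting the isomorphism of Proposition~\ref{monoidal}.

Finally, a representation of $\underline\sG$ splits according to the eigenvalue of the product of
$z$ with the parity operator. This gives a monoidal equivalence
$D^b\Rep(\underline\sG)\simeq D^\sH_\fd(\Lambda)\otimes_{\mathrm{Vect}}\mathrm{SVect}$.
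So (d) follows from (c). \qed

\end{document}
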